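\documentclass{article}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmrk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\abs}[1]{\left\vert{#1}\right\vert}

\begin{document}

\title{Short cylinders cover space more thinly\\ than discs cover the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Mathematics Subject Classification:} 52C17, 52C15\\
\noindent{\bf Keywords:} covering density, circular cylinders

\begin{abstract}
Let $B$ be the unit disc. We consider coverings of $\R^3$ by congruent copies of the right circular cylinder $B\times[0,h]$. When all axes are parallel, the least possible density is the planar value
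\[
\frac{2\pi}{\sqrt{27}}=1.2091\ldots
\]
We show that parallel coverings are not optimal for any $h\leq 1/15$, so that the covering analogue of Wilker's conjecture on cylinder packings is false. For $h=0.142$ we give an explicit periodic covering, with fourteen cylinders per period, of density less than $1.205$. For sufficiently small $h$, the same bound can be reached with two axis directions forming any prescribed nonzero angle. We then prove that short right cylinders over any smooth, centrally symmetric convex disc cover space more thinly than translates of the base cover the plane, and we give a related result in higher dimensions.
\end{abstract}

\section{Introduction}

Every arrangement of a convex disc in the plane produces an arrangement of right cylinders in space with the same density: one erects a column of cylinders over each disc. A basic question in discrete geometry is whether the best packings and coverings by cylinders arise in this way, that is, whether the three-dimensional problem reduces to a two-dimensional one. The classical examples in which rotating the bodies helps make use of very elongated shapes. The aim of this article is to show that, for coverings, the reduction already fails when the base is a circle.

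To formulate the problem, we write $\abs{\,\cdot\,}$ for area or volume. The density of a locally finite family $\{C_i\}$ of convex bodies in $\R^d$ is
\[
\limsup_{R\to\infty}\;(2R)^{-d}\sum_i\abs{C_i\cap[-R,R]^d},
\]
and the covering density $\theta(C)$ of a convex body $C$ is the infimum of the densities of coverings of $\R^d$ by congruent copies of $C$. The packing density $\delta(C)$ is the corresponding supremum over packings. Given a convex disc $K\subset\R^2$ and $h>0$, we put
\[
C_h(K):=K\times[0,h].
\]
The construction by columns gives
\begin{equation}
\theta(C_h(K))\leq\theta(K).\label{trivial}
\end{equation}
Conversely, if all the cylinders in a covering have parallel axes, then each plane perpendicular to the axes is covered by copies of $K$, and the density is at least $\theta(K)$. For the unit disc $B$, Kershner \cite{Ke} proved that
\[
\theta(B)=\frac{2\pi}{\sqrt{27}}=1.2091\ldots
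\]
We ask whether equality holds in \eqref{trivial} for $K=B$ and all $h$.

The corresponding question for packings has a long history. Bezdek and Kuperberg \cite{BK1} proved that infinite circular cylinders cannot be packed with density greater than the planar value $\pi/\sqrt{12}$. Wilker \cite{W} conjectured that this value is optimal for cylinders of every finite height, and Kusner \cite{Ku} obtained the bound $\delta(C_h(B))\leq\pi/\sqrt{12}+10/h$. On the other hand, certain elliptical cylinders can be packed with density greater than $0.99$, see \cite{BK2}. The survey \cite{BK3} asks which convex cylinders have the same packing density as their bases.

For coverings, the closest earlier result we know is that of G.~Fejes T\'oth and Kuperberg \cite{FK}. They showed that every strictly convex body in dimension $d\geq3$ has an affine image whose congruent copies cover space more thinly than any lattice covering. The plan of expanding a lattice covering slightly, and patching the resulting holes with bodies in another position, goes back to their work. There, as in \cite{BK2}, one is free to distort the body so that the additional copies are well adapted to their task. A right circular cylinder leaves only its height free, and we know of no earlier covering by such cylinders, of any height, with density below $2\pi/\sqrt{27}$.

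Our main result, Theorem \ref{main}, states that
\[
\theta(C_h(B))<\frac{2\pi}{\sqrt{27}}\qquad\mbox{for all}\quad 0<h\leq\frac1{15},
\]
and that $\theta(C_h(B))<1.205$ both for $h=0.142$ and for all sufficiently small $h$. The coverings are periodic and use just two axis directions. As $h\to0$ the angle between these directions may be taken as small as we please. In Theorem \ref{main2} we extend the construction to every smooth, centrally symmetric base.

The proof runs as follows. We expand the hexagonal covering of the plane so that small holes open at the vertices of the hexagons. In space these holes become thin tubes, and we cover the tubes in pairs by rows of cylinders standing on edge. If each of the added cylinders has to contain both tubes, then to first order they cost exactly what the expansion has saved. The gain comes from the fact that the layers of the original covering can slide independently of one another. Where a standing cylinder has become too narrow to contain both tubes, we slide the layer so that this cylinder keeps one tube while the next cylinder in the row takes over the other. The standing cylinders can then be spaced further apart.

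In Section 2 we show that, in the limit $h\to0$, one may work with cylinders of unequal heights and with any linear image of the base. Section 3 describes the planar pattern, and Section 4 contains the sliding construction. These are combined in Section 5 to prove the result for circular cylinders. Section 6 treats other bases and higher dimensions.

\section{Reduction to cylinders of unequal heights}

A family of sets is \emph{periodic} if it consists of finitely many orbits under a lattice of translations of full rank. Its density is the total volume of a set of representatives divided by the determinant of the lattice.

Let $K$ be a convex disc containing the origin in its interior. We denote points of the plane by $(s,y)$ and points of space by $x=(x_1,x_2,x_3)$, and we place two copies of $K$ in perpendicular planes:
\[
K^1:=\{(0,s,y):(s,y)\in K\},\qquad K^2:=\{(s,0,y):(s,y)\in K\}.
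\]
By a \emph{crossed covering with base $K$} we mean a periodic covering of $\R^3$ by translates of cylinders $K^i+[0,\eta]e_i$, where both $i\in\{1,2\}$ and the height $\eta>0$ may vary from one cylinder to another.

If all the heights are multiples of $h$, we can cut the cylinders into copies of $C_h(K)$ without changing the density. The next proposition shows that almost nothing is lost in general.

\begin{prop}\label{slice}
Suppose there is a crossed covering with base $K_0$ and density $D$. Let $K$ be a nonsingular linear image of $K_0$, let $0<\omega\leq\pi/2$ and let $D'>D$. Then for all sufficiently small $h$ there is a periodic covering of $\R^3$ by congruent copies of $C_h(K)$ which has density less than $D'$, and whose axes take two directions forming the angle $\omega$.
\end{prop}

\begin{proof}
After rotating $K$, we may assume that it is the image of $K_0$ under a map
\[
(s,y)\mapsto(a_1s,\;a_2s+a_3y),\qquad a_1a_3\neq0.
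\]
Choose unit vectors $\nu_1,\nu_2$ perpendicular to $e_3$ and forming the angle $\omega$, and define the invertible linear map
\[
\Phi(x):=a_1(x_1\nu_1+x_2\nu_2)+\big(a_2(x_1+x_2)+a_3x_3\big)e_3.
\]
Both $\Phi(K_0^1)$ and $\Phi(K_0^2)$ are congruent to $K$, and their planes meet at the angle $\omega$. Thus $\Phi$ carries the given covering to a periodic covering, still of density $D$, by possibly oblique cylinders
\begin{equation}
K'+[0,\eta](n+v).\label{oblique}
\end{equation}
Here $K'$ is congruent to $K$, the vector $n$ is a unit normal to its plane, and $v$ is parallel to that plane. Only finitely many values of $\eta$ and $v$ occur.

Fix $\e>0$ with $(1+\e)^2D<D'$, and fix $\rho>0$ with $\rho B\subset K$. By convexity,
\[
K+\e\rho B\subset(1+\e)K.
\]
Put $k=(1+\e)h$, and let $h$ be so small that $k\abs{v}\leq\e\rho$ for all the vectors $v$. Planes parallel to $K'$ divide the cylinder \eqref{oblique} into $\lceil\eta/k\rceil$ slices of thickness at most $k$. The orthogonal projection of a slice onto the plane of its first base lies within distance $k\abs v$ of that base. Hence the slice is contained in a right cylinder with axis direction $n$ which is congruent to $(1+\e)C_h(K)$. The total volume of these right cylinders is at most
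\[
(1+\e)^2\abs K(\eta+k),
\]
whereas \eqref{oblique} has volume $\abs K\eta$.

Making this replacement periodically, we obtain a covering by copies of $(1+\e)C_h(K)$ whose density is less than $D'$ once $h$ is small. A homothety of ratio $(1+\e)^{-1}$ completes the proof.
\end{proof}

\section{The planar pattern}

We open up a tiling by hexagons by inserting a thin parallelogram along each vertical side. The top and bottom vertices of each hexagon then split into short sides, and the hexagons become octagons.

To be precise, let $u,b,t>0$ and $\tau\in\R$, and let $q_+,q_-\in\R^2$ satisfy $q_+-q_-=(t,\tau)$. Assume that
\begin{equation}
(\tfrac u2,-b),\quad(\tfrac u2,b),\quad q_+,\quad q_-,\quad(-\tfrac u2,b),\quad(-\tfrac u2,-b),\quad-q_+,\quad-q_-\label{octagon}
\end{equation}
are, in counterclockwise order, the distinct vertices of a convex octagon $O$. Angles equal to $\pi$ are allowed. We introduce the parallelogram
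\begin{equation}
P:=\big\{(\tfrac u2+\sigma t,\;y+\sigma\tau):\;0\leq\sigma\leq1,\ \abs y\leq b\big\}\label{P}
\end{equation}
and the lattice
\begin{equation}
\Lambda:=\Z g_++\Z g_-,\qquad g_\pm:=(\pm\tfrac u2,b)+q_\pm.\label{lattice}
\end{equation}
The points $\frac12g_\pm$ are the midpoints of two distinct, non-opposite sides of $O=-O$, so $g_+$ and $g_-$ are linearly independent. Note that $g_+-g_-=(u+t,\tau)$. Writing $\frac12(q_++q_-)=(\bar s,\bar y)$, we therefore have
\begin{equation}
\det\Lambda=\abs{(u+t)(b+\bar y)-\tau\bar s}.\label{det}
\end{equation}

\begin{lemma}\label{planar}
We have $(O\cup P)+\Lambda=\R^2$.
\end{lemma}

\begin{proof}
Since $O=-O$, the four translates $O\pm g_+$ and $O\pm g_-$ are the reflections of $O$ in the midpoints of four of its sides, and so they are attached to $O$ along those sides. The remaining sides of $O$ are the two vertical sides, the top side $[q_-,q_+]$ and the bottom side $[-q_+,-q_-]$. From \eqref{P} and \eqref{lattice} we see that
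\begin{itemize}
\item the left side of $P$ is the right side of $O$;
\item the right side of $P$ is the left side of $O+g_+-g_-$;
\item the top side of $P$ is the bottom side of $O+g_+$;
\item the bottom side of $P$ is the top side of $O-g_-$.
\end{itemize}
Thus every side of every polygon $O+\lambda$ or $P+\lambda$, $\lambda\in\Lambda$, is shared with another of these polygons lying across it. The union of the polygons is a closed set with nonempty interior, and its boundary is contained in the discrete set of vertices. As the complement of that discrete set is connected, the union is the whole plane.
\end{proof}

\section{Covering the holes by a second family of cylinders}

In our applications $O$ is contained in $K$, and the middle part of $P$ is covered by $K+\Lambda$. What remains are two small holes, one near each end of $P$. This section shows how to cover such pairs of holes in space.

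Let $0<\alpha<\beta$ and $0<\ell<L$, and set
\[
w:=\frac{\beta-\alpha}2,\qquad m:=\frac{\alpha+\beta}2,\qquad X:=\frac{\ell+L}2,
\]
\[
S:=[-\beta,-\alpha]\cup[\alpha,\beta]=[-w,w]+\{-m,m\}.
\]
We assume that $K$ contains two rectangles, the second longer and narrower than the first:
\begin{equation}
[-\tfrac\ell2,\tfrac\ell2]\times[-\beta,\beta]\subset K,\qquad[-\tfrac L2,\tfrac L2]\times[-w,w]\subset K.\label{rect}
\end{equation}
For $n\in\Z$ define
\[
I_{2n}:=nX+[-\tfrac\ell2,\tfrac\ell2],\qquad I_{2n+1}:=nX+[\tfrac\ell2,\tfrac L2],\qquad K_n:=K+(nX,2nm).
\]
Since $X-\frac\ell2=\frac L2$, the intervals $I_j$ are consecutive and cover $\R$.

\begin{lemma}\label{relay}
For every $j\in\Z$, the set $I_j\times(S+jm)$ is contained in $\bigcup_nK_n$.
\end{lemma}

\begin{proof}
If $j=2n$, the set lies in $K_n$ by the first inclusion in \eqref{rect}. If $j=2n+1$, then
\[
S+jm=\big([-w,w]+2nm\big)\cup\big([-w,w]+2(n+1)m\big),
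\]
while
\[
I_j=nX+[\tfrac\ell2,\tfrac L2]=(n+1)X+[-\tfrac L2,-\tfrac\ell2].
\]
By the second inclusion in \eqref{rect}, the lower component of $I_j\times(S+jm)$ lies in $K_n$ and the upper one lies in $K_{n+1}$.
\end{proof}

We can now pass from the plane to space.

\begin{prop}\label{crossed}
Assume \eqref{rect}. Let $\Lambda\subset\R^2$ be a lattice and $J$ a closed interval of length $t>0$ such that
\begin{equation}
\big(K\cup(J\times S)\big)+\Lambda=\R^2.\label{holes}
\end{equation}
Then there is a crossed covering with base $K$ and density
\begin{equation}
\frac{\abs K}{\det\Lambda}\Big(1+\frac tX\Big),\label{density}
\end{equation}
in which the cylinders have heights $\ell$, $\frac12(L-\ell)$ and $t$.
\end{prop}

\begin{proof}
For $j,n\in\Z$ and $\lambda=(\lambda_1,\lambda_2)\in\Lambda$ consider the cylinders
\begin{align*}
A_{j,\lambda}&:=\{x:\;x_1\in I_j,\ (x_2,x_3-jm)\in K+\lambda\},\\
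Z_{n,\lambda}&:=\{x:\;x_2\in J+\lambda_1,\ (x_1,x_3-\lambda_2)\in K_n\}.
\end{align*}
The bases of the first family are translates of $K^1$, and those of the second are translates of $K^2$.

Given $x\in\R^3$, choose $j$ with $x_1\in I_j$ and apply \eqref{holes} to the point $(x_2,x_3-jm)$. If this point lies in $K+\lambda$ for some $\lambda$, then $x\in A_{j,\lambda}$. Otherwise there is a $\lambda$ for which
\[
x_2\in J+\lambda_1\qquad\mbox{and}\qquad(x_1,x_3-\lambda_2)\in I_j\times(S+jm),
\]
and Lemma \ref{relay} gives $x\in Z_{n,\lambda}$ for some $n$. Hence the cylinders cover $\R^3$.

The covering is invariant under the lattice generated by $\{0\}\times\Lambda$ and the vector $(X,0,2m)$. Indeed, translation by this vector sends $A_{j,\lambda}$ to $A_{j+2,\lambda}$ and $Z_{n,\lambda}$ to $Z_{n+1,\lambda}$. The lattice has determinant $X\det\Lambda$. The orbits are represented by $A_{0,0}$, $A_{1,0}$ and $Z_{0,0}$, whose heights are $\ell$, $\frac12(L-\ell)$ and $t$. Their total volume is $\abs K(X+t)$, which gives \eqref{density}.
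\end{proof}

\section{Thin coverings by short circular cylinders}

We now specialize to the unit disc $B$. Let $0<t<u$ with $u+t<2$, and put
\begin{equation}
\alpha:=\sqrt{1-\frac{(u+t)^2}4},\qquad\beta:=\sqrt{1-\frac{u^2}4},\qquad c:=\sqrt{1-\frac{t^2}4}.\label{abc}
\end{equation}
In Section 3 we take $b=\beta$ and $q_\pm=(\pm\frac t2,c)$. The octagon $O$ is then inscribed in $B$, and
\[
P=J\times[-\beta,\beta],\qquad J:=[\tfrac u2,\tfrac u2+t],\qquad\det\Lambda=(u+t)(\beta+c).
\]
Every $s\in J$ is within $\frac12(u+t)$ of either $0$ or $u+t$. Consequently $J\times[-\alpha,\alpha]$ is covered by the unit discs centered at the lattice points $(0,0)$ and $(u+t,0)$. Together with Lemma \ref{planar}, this proves \eqref{holes} for $K=B$.

The inclusions \eqref{rect} hold for $K=B$ provided that
\begin{equation}
\ell\leq u\qquad\mbox{and}\qquad L^2+(\beta-\alpha)^2\leq4.\label{admissible}
\end{equation}
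For any $0<\ell<L$ satisfying these conditions, Proposition \ref{crossed} produces a crossed covering with base $B$ and density
\begin{equation}
D=\frac{\pi\,(1+t/X)}{(u+t)(\beta+c)},\qquad X=\frac{\ell+L}2.\label{D}
\end{equation}
Our main result follows by choosing the parameters.

\begin{thm}\label{main}
Let $C_h(B)$ be the right circular cylinder of radius $1$ and height $h$.
\begin{itemize}
\item[(i)] If $0<h\leq1/15$, then $\theta(C_h(B))<2\pi/\sqrt{27}$.
\item[(ii)] If $h=0.142$, there is a periodic covering of $\R^3$ by congruent copies of $C_h(B)$, with fourteen cylinders per period, of density less than $1.205$.
\item[(iii)] For each $\omega\in(0,\pi/2]$ and all sufficiently small $h$, there is a periodic covering of $\R^3$ by congruent copies of $C_h(B)$ which has density less than $1.205$, and whose axes take two directions forming the angle $\omega$.
\end{itemize}
\end{thm}

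\begin{proof}
(i) Take $u=\sqrt3$ and $t=h$, so that $\beta=\frac12$ and $u+t<1.8$. Then $\alpha^2>0.19>0.42^2$, and hence $\beta-\alpha<0.08$. Let $\ell$ be the largest multiple of $h$ not exceeding $\sqrt3$, and let $L$ be the largest element of $\ell+2h\Z$ not exceeding $1.998$. We have $L>1.998-2h>\ell$, and \eqref{admissible} holds because $1.998^2+0.08^2<4$. Moreover,
\[
X>\frac{(\sqrt3-h)+(1.998-2h)}2>1.765.
\]
The heights $\ell$, $\frac12(L-\ell)$ and $t$ are multiples of $h$, so $\theta(C_h(B))\leq D$. By \eqref{D},
\[
D=\frac{2\pi}{\sqrt{27}}\cdot\frac{1+h/X}{1+h/\sqrt3}\cdot\frac3{1+2c}.
\]
Since $1-\sqrt3/X>0.018$ and $\sqrt3+h<1.8$, the second factor satisfies
\[
\frac{1+h/X}{1+h/\sqrt3}=1-h\,\frac{1-\sqrt3/X}{\sqrt3+h}<1-\frac h{100}.
\]
For the third factor we use $c=\sqrt{1-h^2/4}\geq1-h^2/7$, valid for $h\leq1$, to get
\[
\frac{1+2c}3\geq1-\frac{h^2}{10}\geq1-\frac h{150}.
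\]
Therefore
\[
D<\frac{2\pi}{\sqrt{27}}\cdot\frac{1-h/100}{1-h/150}<\frac{2\pi}{\sqrt{27}}.
\]

(ii) Take
\[
t=h=0.142,\qquad u=\ell=12h,\qquad L=14h,\qquad X=13h.
\]
From \eqref{abc} we obtain the exact values
\[
\alpha^2=0.148071,\qquad\beta^2=0.274096,\qquad c^2=0.994959,
\]
whence
\[
\alpha>0.38,\qquad0.52354<\beta<0.53,\qquad c>0.99747.
\]
Thus $L^2+(\beta-\alpha)^2<1.988^2+0.15^2<4$, and \eqref{admissible} holds. The three cylinders in a period have heights $12h$, $h$ and $h$, so they can be cut into fourteen copies of $C_h(B)$. Since $169h=23.998$ and $\beta+c>1.521$, formula \eqref{D} gives
\[
D=\frac{14\pi}{169\,h\,(\beta+c)}<\frac{14\pi}{36.5}<1.205.
\]

(iii) Apply Proposition \ref{slice} to the crossed covering constructed in (ii), with $D'=1.205$.
\end{proof}

\begin{rmrk}
By Proposition \ref{slice}, part (iii) remains true, with the same constant, when $B$ is replaced by any ellipse. We have not optimized the constant or the range of heights. The theorem does not determine $\theta(C_h(B))$ for any $h$, and the construction gives no information about long cylinders, since it requires layers thinner than $\frac12(2-\ell)$.
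\end{rmrk}

\section{Generalizations to other bases and to higher dimensions}

The exact first-order balance between the saving and the cost, which the sliding turns into a gain, is not special to the circle. Call a convex disc \emph{smooth} if it has a unique supporting line at each boundary point. For a convex disc $K=-K$, let $H$ be a convex polygon of maximal area among those that have at most six vertices, are symmetric about the origin and are contained in $K$. It is classical that the least density of a covering of the plane by translates of $K$ is
\[
\theta_T(K)=\frac{\abs K}{\abs H},
\]
see \cite{LFT,BR}.

\begin{thm}\label{main2}
Let $K$ be a smooth, centrally symmetric convex disc. Then
\[
\limsup_{h\to0}\;\theta(C_h(K))<\theta_T(K).
\]
\end{thm}

\begin{proof}
The ratio $\abs K/\abs H$ is invariant under linear maps. By Proposition \ref{slice}, it therefore suffices to find a crossed covering of density less than $\abs K/\abs H$ whose base is some linear image of $K$.

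\medskip\noindent{\bf Step 1.} We first record some properties of $H$. Since $K$ is smooth, $H\neq K$. It follows that $H$ has six proper vertices, for otherwise we could enlarge it by adding a pair of opposite points of $K\setminus H$.

If a pair of vertices $\pm v$ is moved slightly, the hexagon stays convex, and its area is a nonconstant affine function of $v$. The level lines of this function are parallel to the diagonal joining the two neighbors of $v$. By maximality, the level line through $v$ supports $K$. In particular $v\in\partial K$. By smoothness, neither of the two sides of $H$ at $v$ lies on a supporting line of $K$. Hence every side of $H$, apart from its endpoints, lies in the interior of $K$.

After a linear change of coordinates, we may assume that the vertices of $H$ are
\[
\pm(1,-1),\qquad\pm(1,1),\qquad\pm(p_1,p_2),\qquad\mbox{where}\quad\abs{p_1}<1<p_2.
\]
Then $\abs H=2(1+p_2)$, and the line $y=p_2$ supports $K$. Let $y=F(s)$ describe the upper boundary of $K$. We have $F(\pm1)=1$ and $F(p_1)=p_2$, and smoothness gives $F'(p_1)=0$.

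\medskip\noindent{\bf Step 2.} Next we fix the parameters of Section 4. Since $(1,0)$ is an interior point of $K$, there is an $L>2$ such that $(\pm\frac L2,0)$ are interior points as well. Choose $\ell\in(0,2)$ so close to $2$ that
\begin{equation}
X=\frac{\ell+L}2>2.\label{gain}
\end{equation}
The segment $[-\frac L2,\frac L2]\times\{0\}$ lies in the interior of $K$, and the rectangle $[-\frac\ell2,\frac\ell2]\times[-1,1]$ lies in the interior of $H$. We can thus fix $w\in(0,1)$ so small that \eqref{rect} holds with $\alpha=1-w$ and $\beta=1+w$.

\medskip\noindent{\bf Step 3.} For small $t>0$ we apply Section 3 with
\[
u=2,\qquad b=1,\qquad q_\pm=\big(p_1\pm\tfrac t2,\;F(p_1\pm\tfrac t2)\big).
\]
The points \eqref{octagon} lie on $\partial K$ in counterclockwise order, so they span a convex octagon $O\subset K$. As $F'(p_1)=0$, we have $\tau=o(t)$ and $\bar y=p_2+o(t)$. Hence \eqref{det} yields
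\begin{equation}
\det\Lambda=(2+t)(1+p_2)+o(t)=\abs H\Big(1+\frac t2+o(t)\Big).\label{expansion}
\end{equation}

Let $J=[1,1+t]$. The compact segment $\{1\}\times[-\alpha,\alpha]$ lies in the interior of $K$, so $J\times[-\alpha,\alpha]\subset K$ when $t$ is small. For small $t$ we also have $\abs\tau\leq w$, and therefore
\[
P\subset J\times[-\beta,\beta]\subset K\cup(J\times S).
\]
Lemma \ref{planar} now gives \eqref{holes}. By Proposition \ref{crossed} and \eqref{expansion}, there is a crossed covering with base $K$ and density
\[
\frac{\abs K}{\abs H}\Big(1-\Big(\frac12-\frac1X\Big)t+o(t)\Big).
\]
Since $X$ does not depend on $t$, \eqref{gain} shows that this is less than $\abs K/\abs H$ for small $t$.
\end{proof}

To obtain strict inequality in \eqref{trivial} we need a lower bound for planar coverings in which rotations are allowed. A convex disc is called \emph{$r$-fat} if, after a similarity, it satisfies $rB\subset K\subset B$. Extending work of Heppes \cite{He}, G.~Fejes T\'oth \cite{GFT} proved a theorem which implies that if $K$ is $0.94$-fat, then $\theta(K)$ is at least $\abs K$ divided by the maximal area of a hexagon contained in $K$. If $K$ is centrally symmetric, this maximal area equals $\abs H$ by a theorem of Dowker \cite{Do}.

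\begin{cor}
We have $\theta(C_h(K))<\theta(K)$ for all sufficiently small $h$ in each of the following cases:
\begin{itemize}
\item[(a)] $K$ is smooth, centrally symmetric and $0.94$-fat;
\item[(b)] $K$ is an arbitrary $0.999$-fat convex disc.
\end{itemize}
\end{cor}

\begin{proof}
In case (a) the results just quoted give $\theta(K)=\theta_T(K)$, and Theorem \ref{main2} applies.

In case (b), assume $rB\subset K\subset B$ with $r=0.999$. Replacing each member of a plane covering by copies of $K$ with a unit disc containing it, we find that
\[
\theta(K)\geq\frac{\abs K}\pi\,\theta(B)>1.209\,\frac{\abs K}\pi.
\]
For small $h$, Theorem \ref{main}(iii) and a rescaling provide a covering by copies of $C_h(rB)$ of density less than $1.205$. Replacing each of these cylinders with a copy of $C_h(K)$ containing it, we obtain
\[
\theta(C_h(K))<1.205\,\frac{\abs K}{\pi r^2}<1.208\,\frac{\abs K}\pi.\qedhere
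\]
\end{proof}

We conclude by observing that the difficulty dealt with above is caused by having only one thin direction. If there are as many thin directions as the base has dimensions, the holes can be filled directly, in the spirit of \cite{BK2}, and no assumption on the base is needed.

\begin{prop}\label{higher}
For every convex body $K\subset\R^n$,
\[
\limsup_{h\to0}\;\theta\big(K\times[0,h]^n\big)\leq\theta(K)-\delta(K)\big(\theta(K)-1\big).
\]
In particular, the left-hand side is less than $\theta(K)$ whenever $\theta(K)>1$.
\end{prop}

\begin{proof}
Repeating large cubical portions of nearly optimal arrangements, we find a periodic packing $\{K_i\}$ and a periodic covering $\{K'_j\}$ of $\R^n$ by congruent copies of $K$, whose densities $\delta'$ and $\theta'$ are as close as we wish to $\delta(K)$ and $\theta(K)$. The part of a period cube left uncovered by the packing is Jordan measurable. Hence $\R^n\setminus\bigcup_iK_i$ can be covered by a periodic family $\{Q_k\}$ of cubes of side $h$ whose density is $1-\delta'+o(1)$ as $h\to0$. The sets
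\[
K_i\times\big(hz+[0,h]^n\big),\quad z\in\Z^n,\qquad\mbox{and}\qquad Q_k\times K'_j
\]
are all congruent to $K\times[0,h]^n$, and together they cover $\R^{2n}$. The first family has density $\delta'$ and the second has density $(1-\delta')\theta'+o(1)$. We let $h\to0$, and then $\delta'\to\delta(K)$ and $\theta'\to\theta(K)$.
\end{proof}

\begin{rmrk}
For the disc, Proposition \ref{higher} shows that congruent copies of $B\times[0,h]^2$ cover $\R^4$ with density less than $1.02$ when $h$ is small. In $\R^3$ we do not know how far below $1.205$ the density $\theta(C_h(B))$ falls as $h\to0$.
\end{rmrk}

\begin{thebibliography}{99}

\bibitem{BR} R.~P. Bambah and C.~A. Rogers, Covering the plane with convex sets, \emph{J. London Math. Soc.} {\bf 27} (1952), 304--314.

\bibitem{BK1} A. Bezdek and W. Kuperberg, Maximum density space packing with congruent circular cylinders of infinite length, \emph{Mathematika} {\bf 37} (1990), 74--80.

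\bibitem{BK2} A. Bezdek and W. Kuperberg, Packing Euclidean space with congruent cylinders and with congruent ellipsoids, in \emph{Applied Geometry and Discrete Mathematics}, DIMACS Ser. Discrete Math. Theoret. Comput. Sci. {\bf 4}, Amer. Math. Soc., 1991, 71--80.

\bibitem{BK3} A. Bezdek and W. Kuperberg, Dense packing of space with various convex solids, arXiv:1008.2398.

\bibitem{Do} C.~H. Dowker, On minimum circumscribed polygons, \emph{Bull. Amer. Math. Soc.} {\bf 50} (1944), 120--122.

\bibitem{GFT} G. Fejes T\'oth, Covering with fat convex discs, \emph{Discrete Comput. Geom.} {\bf 34} (2005), 129--141.

\bibitem{FK} G. Fejes T\'oth and W. Kuperberg, Thin non-lattice covering with an affine image of a strictly convex body, \emph{Mathematika} {\bf 42} (1995), 239--250.

\bibitem{LFT} L. Fejes T\'oth, Some packing and covering theorems, \emph{Acta Sci. Math. (Szeged)} {\bf 12A} (1950), 62--67.

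\bibitem{He} A. Heppes, Covering the plane with fat ellipses without non-crossing assumption, \emph{Discrete Comput. Geom.} {\bf 29} (2003), 477--481.

\bibitem{Ke} R. Kershner, The number of circles covering a set, \emph{Amer. J. Math.} {\bf 61} (1939), 665--671.

\bibitem{Ku} W. Kusner, Upper bounds on packing density for circular cylinders with high aspect ratio, arXiv:1309.6996.

\bibitem{W} J.~B. Wilker, Problem II, in \emph{Intuitive Geometry (Si\'ofok, 1985)}, Colloq. Math. Soc. J\'anos Bolyai {\bf 48}, North-Holland, 1987.

\end{thebibliography}

\end{document}
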